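\documentclass[a4paper,11pt]{llncs}
\usepackage{fullpage,amsmath,amssymb}

\newcommand{\Oh}[1]{\ensuremath{\mathcal{O}\!\left({#1}\right)}}
\newcommand{\Ot}[1]{\ensuremath{\tilde{\mathcal{O}}\!\left({#1}\right)}}
\newcommand{\occ}{\ensuremath{\mathit{occ}}}

\begin{document}

\title{New Bounds for Multidimensional Text Indexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study how to index a text with $n$ cells in $d \geq 3$ dimensions for box-shaped patterns of arbitrary proportions. First, we use reordered position heaps to obtain an index of $\Ot{n^{2 - 3/(d+1)}}$ words that reports the $\occ$ occurrences of an $m$-cell pattern in optimal $\Oh{m + \occ}$ time. Second, we prove that this exponent is the best possible on a pointer machine, even one that can add offsets to the positions it reports. Third, we prove a weaker but still superlinear bound for the word RAM, assuming a known conjecture about set intersection. Fourth, we show that counting is easier than reporting in three dimensions: $\Ot{n}$ words suffice to count occurrences in $\Ot{m}$ time.
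\end{abstract}

\section{Introduction} \label{sec:intro}

Suffix trees carry over well from strings to arrays as long as the patterns have equal sides~\cite{Gia95}, but patterns of arbitrary proportions have proved much harder to handle. Giancarlo~\cite{Gia93} gave an index for rectangular patterns that takes $\Oh{n^{3/2}}$ words for a square text with $n$ cells, and showed that this is optimal for a natural class of tree-like indexes. More than thirty years later, Gawrychowski and G\'orkiewicz~\cite{GG25} got around his lower bound by storing only sampled positions and recovering each occurrence as a sample minus an offset. Their index takes $\Oh{n \log n}$ words and reports the $\occ$ occurrences of an $m$-cell pattern in $\Oh{m + \occ \log^\epsilon n}$ time. They considered only two dimensions. For a cubic text in $d \geq 3$ dimensions, such as a volume scan, the same sampling keeps $\Theta(n^{2 - 2/d})$ positions. We know of no smaller index with query time close to $m + \occ$, and of no lower bound that applies to indexes using offsets. This leaves open whether nearly linear space is possible beyond two dimensions and, if not, what the right exponent is.

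In this paper we show that the exponent is $2 - 3/(d+1)$ for pointer machines with offsets; in three dimensions it is $5/4$. Our starting point is Gagie, Hon and Ku's suffix heap~\cite{GHK12}, which shows that a position heap can still be searched when its strings are inserted in another order, and that the order can be chosen to carry useful information. After some preliminaries in Section~\ref{sec:strips}, in Sections~\ref{sec:reorder} and~\ref{sec:index} we choose an order that records what precedes each suffix, so that one descent in a heap matches the pattern on both sides of a sample. In Section~\ref{sec:limit} we show that heaps are needed only for patterns with small cross-sections, which gives our upper bound. In Section~\ref{sec:lower} we prove the matching lower bound. In fact, for every constant $\gamma \geq 1$, both bounds have exponent $1 + (d-2)/(\gamma d + 1)$ for query time about $m^\gamma + \occ$. The upper bound holds on the word RAM, but there we do not match it: in Section~\ref{sec:sets} we prove only a conditional lower bound with exponent $3/2 - 1/d$. Finally, in Section~\ref{sec:count} we give a three-dimensional index for counting whose size and query time are both linear up to polylogarithmic factors.

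\section{Boxes and Strips} \label{sec:strips}

The text $T$ and the pattern $P$ are $d$-dimensional arrays, where $d$ is a constant, and we assume the shape of $P$ fits inside $T$. Words have $\Theta(\log n)$ bits, each symbol fits in a word, and $\tilde{\mathcal{O}}$ hides factors polylogarithmic in $n$. Coordinates start at 0, and the position of a box is its corner with the smallest coordinates. Our constructions are randomized and succeed with high probability. When they succeed, every query is answered correctly within the stated worst-case time.

We build everything once for each axis, so we can assume the last side of $P$ is a longest one. Let $w$ be its length. We call the tuple $c = (h_1, \ldots, h_{d-1})$ of the other sides the cross-section of $P$, and write $A = \prod_i h_i$ and $\mu = \max_i h_i$. Then
\begin{equation} \label{eq:basic}
m = A w\,, \qquad \mu \leq w\,, \qquad \mu \leq A \leq \mu^{d-1}\,.
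\end{equation}
There are at most $n$ cross-sections, and the sum of $1/A$ over all of them is at most $(1 + \ln n)^{d-1}$.

A slice is a box of shape $h_1 \times \cdots \times h_{d-1} \times 1$, and a $c$-strip is the sequence of slices of $T$ whose positions form a line parallel to the last axis. Treating slices as characters, $P$ is a string $P[0..w)$ and its occurrences in $T$ are its occurrences in the $c$-strips. For example, a $2 \times 3 \times 7$ pattern is a string of 7 slices, with $A = 6$ and $\mu = 3$. An $s$-sample is a position in a strip whose index is congruent to $s - 1$ modulo $s$. The $c$-strips have at most $n/s$ of them in total, and any $s$ consecutive positions of a strip include exactly one.

We compare boxes with Karp--Rabin fingerprints~\cite{KR87}. We choose an $\Oh{\log n}$-bit prime larger than $n^7$ and than every symbol, and random nonzero residues $z_1, \ldots, z_d$. The signature of a box $B$ consists of its shape and the residue $\sum_y B[y] z_1^{y_1} \cdots z_d^{y_d}$. With $\Oh{n}$ words for prefix sums and for the powers of the $z_i$ and their inverses, we can compute the signature of any box of $T$ in $\Oh{1}$ time. After $\Oh{m}$ preprocessing time we can do the same for $P$. There are at most $n^4$ pairs of boxes in $T$ and the polynomials have degree less than $d n$, so with high probability unequal boxes of $T$ have unequal signatures. We can then test substrings for equality in $\Oh{1}$ time and, by binary search, find their longest common prefixes or suffixes in $\Oh{\log n}$ time. We order slices by their signatures.

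If $P$ occurs in $T$ then every box of $P$ is a box of $T$, so all these tests are exact. In that case each of our algorithms finds a first occurrence within its time bound without the $\occ$ term. We check this occurrence cell by cell in $\Oh{m}$ time, and answer that $P$ does not occur if the check fails or no occurrence has been found in time. From now on, therefore, we can assume that $P$ occurs and that all tests are exact.

\section{Reordering a Position Heap} \label{sec:reorder}

Let $X_1, \ldots, X_k$ be strings, each ending with its own unique terminator. Their heap is the trie we obtain by starting with a root and, for $i = 1, \ldots, k$, adding a node labelled $i$ for the shortest prefix of $X_i$ that is not yet a node. This construction is due to Coffman and Eve~\cite{CE70}. Inserting the suffixes of a string by position gives Ehrenfeucht, McConnell, Osheim and Woo's position heap~\cite{EMOW11}, and inserting them lexicographically gives the suffix heap~\cite{GHK12}. We give each string an integer priority and insert the strings by non-increasing priority. The result then also behaves like McCreight's priority search tree~\cite{McC85}.

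We store the children of each node twice: in a perfect hash table~\cite{FKS84} keyed by their edge labels, and in a linked list in order of insertion. This takes $\Oh{k}$ words. Notice that priorities never increase when we follow a first-child or next-sibling pointer.

Suppose we want the strings that have a given nonempty prefix $Y$ and priority at least $a$. If $Y$ is a prefix of $X_i$, then the node labelled $i$ is either a proper prefix of $Y$ or in the subtree of the node $Y$. We descend along $Y$ as far as we can and test the label of each proper prefix directly. If we reach the node $Y$, then every label in its subtree belongs to a string starting with $Y$. We traverse that subtree by first-child and next-sibling pointers, turning back whenever we meet a priority less than $a$. Each node we report leads to at most two others.

For example, if the strings are abab, abba, aab, abb and abaa (omitting terminators), with priorities 3, 2, 2, 1 and 0, then the nodes labelled 1 to 5 are a, ab, aa, abb and aba. For $Y = \mathrm{ab}$ and threshold 1, we test and report 1 on the way down, report 2 and its first child 4, and turn back at 5.

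In our application the strings are suffixes of strips. Since the set of nodes is closed under taking prefixes, we can insert each string in $\Ot{1}$ time by binary search on the prefix length, using a dictionary of the nodes' signatures.

\begin{lemma} \label{lem:heap}
Given $k$ suffixes of $c$-strips with priorities, in $\Ot{k}$ time we can build a heap of $\Oh{k}$ words that, for a nonempty substring $Y$ of $P$ and a threshold $a$, reports the suffixes with prefix $Y$ and priority at least $a$ in $\Oh{|Y|}$ time plus $\Oh{1}$ time for each one.
\end{lemma}

\section{Using Heaps to Index Strips} \label{sec:index}

Fix a cross-section $c$. For a position $q$ in a $c$-strip, let $R_q$ be the suffix of the strip starting at $q$ and let $L_q$ be the reverse of the prefix preceding $q$, each with a unique terminator. Like Gawrychowski and G\'orkiewicz, we assign each occurrence of $P$ to the only $\mu$-sample among its first $\mu$ positions. It then suffices to find, for each offset $a$ with $0 \leq a < \mu$, the samples $q$ such that $L_q$ starts with the reverse $U$ of $P[0..a)$ and $R_q$ starts with $P[a..w)$. They use a range-reporting structure for this step; we use heaps.

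We build the compacted trie of the strings $L_q$ for all $\mu$-samples $q$, with perfect hashing at its nodes, and decompose it into heavy paths~\cite{ST83}. Consider a heavy path ending at the leaf for the sample $q^*$. Its heap contains $R_q$ for every leaf $q$ in the subtree of the path's top node, and the priority of $R_q$ is the length of the longest common prefix of $L_q$ and $L_{q^*}$. Each leaf is below the tops of $\Oh{\log n}$ heavy paths, so the heaps take $\Oh{(n/\mu) \log n}$ words in total. We can build the trie by sorting, since each comparison takes $\Oh{\log n}$ time.

To handle the offset $a$, we descend in the trie to the highest node $v$ whose path label starts with $U$; if there is none, then this offset yields nothing. Let $q^*$ be the leaf at the end of the heavy path containing $v$. The strings $L_q$ starting with $U$ are those below $v$, and $L_{q^*}$ is one of them. They therefore correspond exactly to the strings with priority at least $a$ in this path's heap. We apply Lemma~\ref{lem:heap} with $Y = P[a..w)$ and report $q - a$ for each $q$ it returns. Each offset costs $\Oh{w}$ time apart from its output, and $\mu w \leq m$ by~\eqref{eq:basic}.

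\begin{lemma} \label{lem:strips}
For any cross-section $c$, in $\Ot{n/\mu}$ time we can build an index of $\Oh{(n/\mu) \log n}$ words that reports the occurrences of any pattern with cross-section $c$ in $\Oh{m + \occ}$ time.
\end{lemma}

\section{Limiting the Cross-Sections} \label{sec:limit}

When the cross-section is large we have time to look at every sample, provided we deal with all of its offsets together. We do this with a standard periodicity argument, as used for internal pattern matching~\cite{KRRW15}. Assume $w \geq 2$ and let $s = \lfloor (w+1)/3 \rfloor$. Each occurrence can be written uniquely as $q - a$, where $q$ is an $s$-sample and $0 \leq a < s$, and then the substring $W$ of length $2s$ starting at $q$ equals $P[a..a+2s)$. We sort the offsets $a$ into groups by the signatures of these substrings of $P$. For each sample $q$, we find the group $G$ matching $W$ by binary search. If $G$ has at most one offset then we have at most one candidate, which we test in $\Oh{1}$ time.

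Otherwise, let $\pi$ be the smallest period of $W$. The difference between any two offsets in $G$ is a period of $W$ less than $|W|/2$, so it is a multiple of $\pi$ by the periodicity lemma~\cite{FW65}. The corresponding copies of $W$ overlap by more than $\pi$ characters. It follows that $G$ is an arithmetic progression with difference $\pi$, and that all these copies lie in one maximal substring $P[b..b')$ with period $\pi$. Let $[t..t')$ be the maximal interval of the strip that has period $\pi$ and contains the copy of $W$ at $q$. We can find both intervals in $\Oh{\log n}$ time.

If $b > 0$ then the period must break at the same place in the pattern and in the strip, so the only candidate is $t - b$. Similarly, if $b' < w$ then the only candidate is $t' - b'$. We test the candidate if its offset from $q$ is in $G$. In the remaining case all of $P$ has period $\pi$ so, for $a \in G$, the position $q - a$ is an occurrence if and only if $t \leq q - a \leq t' - w$. These positions form an arithmetic progression. Therefore, using nothing but signatures, we can report all the occurrences in
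\begin{equation} \label{eq:scan}
\Oh{m + (w + n/w) \log n + \occ}
\end{equation}
time, as $\Oh{n/w}$ arithmetic progressions.

Now fix a constant $\gamma \geq 1$ and call a cross-section small if $(A \mu)^\gamma \mu \leq n \log n$. We apply Lemma~\ref{lem:strips} only to the small cross-sections. For any other, \eqref{eq:basic} gives
\[(n/w) \log n \leq (n/\mu) \log n < (A \mu)^\gamma \leq m^\gamma\,.\]
It also gives $A^{2\gamma+1} > n$, so $w \log n = \Oh{m}$. Hence~\eqref{eq:scan} is $\Oh{m^\gamma + \occ}$.

To bound the space, consider a small cross-section and let $V = A\mu$. Since $\mu \geq V^{1/d}$, we have $V^{\gamma + 1/d} \leq n \log n$ and
\[\frac{A}{\mu} = \frac{V}{\mu^2} \leq V^{1 - 2/d} \leq (n \log n)^{(d-2)/(\gamma d + 1)}\,.\]
Its index thus takes $\Ot{n^{1 + (d-2)/(\gamma d + 1)} / A}$ words, and the sum of $1/A$ over all cross-sections is polylogarithmic. The same calculation bounds the construction time.

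\begin{theorem} \label{thm:upper}
For any constants $d \geq 3$ and $\gamma \geq 1$, a $d$-dimensional text with $n$ cells has an index with size and construction time $\Ot{n^{1 + (d-2)/(\gamma d + 1)}}$ that reports the occurrences of any box-shaped pattern in $\Oh{m^\gamma + \occ}$ time. In particular, $\Ot{n^{2 - 3/(d+1)}}$ words suffice for $\Oh{m + \occ}$ time.
\end{theorem}

\section{Turning a Random Set into a Hard Text} \label{sec:lower}

In the usual pointer-machine model for reporting~\cite{Cha90}, a query must visit a node storing each position it reports. That excludes both Gawrychowski and G\'orkiewicz's sampling and ours, so we use a stronger machine. A \emph{pointer machine with offsets} stores a rooted directed multigraph with out-degree at most 2, whose edges are labelled with vectors in $\mathbb{Z}^d$. Its size is its number of nodes. The value of a walk from the root is the sum of its labels. A query explores a set of such walks that is closed under taking prefixes, and every occurrence must be the value of an explored walk. The cost is the number of walks explored, i.e., the number of steps. All other computation is free, and may use full knowledge of the text.

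An ordinary pointer machine is a special case: we associate the zero vector with nodes that store no position and label each edge with the difference between its endpoints' vectors. The index of Theorem~\ref{thm:upper} also fits. We label the heaps' first-child and next-sibling pointers in this way and add, for each axis and each possible difference $\pi$, a node with a loop that advances by $\pi$ along that axis. At the root we place a chain of $\Oh{\log n}$ pairs of parallel edges, each pair offering a choice between zero and a signed power of 2 along some axis, followed by a binary tree with zero labels leading to all the other nodes. We can then reach any node, with any position as the value, in $\Oh{\log n}$ steps. We do this once for each candidate on a search path, each subtree traversed and each progression, so a query costs $\Oh{m^\gamma \log n + \occ}$.

The same chain shows that no lower bound is possible in this model if we allow $\Oh{\log n}$ steps per occurrence. Suppose, then, that every cubic binary text with $n$ cells has a machine of size at most $S(n)$ on which queries cost at most $m^\gamma n^{o(1)} + o(\log n) \cdot \occ$. We will bound $S(n)$ by adapting Chazelle's counting argument~\cite{Cha90}; see~\cite{AN16} for its use in document indexing. Our queries will intersect a set with its own shifts, a problem that also arises in gapped string indexing~\cite{BGLPRS24}.

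Fix a constant $\epsilon$ with $0 < \epsilon < 1/3$, let $n$ be a large $d$th power, and let
\[K = \left\lfloor n^{(1 - 3\epsilon)/(\gamma d + 1)} \right\rfloor\,, \qquad r = \lceil 3/\epsilon \rceil\,.\]
We put each cell of the cube into a set $Z$ independently with probability $n^{-\epsilon}$. The level of a cell is the sum of its coordinates modulo $K + 2$. We set $T[p] = 1$ if $p$ has level $K + 1$, or if $p$ has level 0 or $K$ and is not in $Z$. All other cells are 0.

For each vector $g$ of $d$ non-negative integers with sum $K$, let $P_g$ be the all-0 pattern with sides $g_1 + 1, \ldots, g_d + 1$. For example, if $d = K = 3$ and $g = (1, 2, 0)$, then $P_g$ has shape $2 \times 3 \times 1$. There are $\Theta(K^{d-1})$ such patterns and each has $m = \Oh{K^d}$ cells. In a box of this shape at position $p$, the coordinate sums take $K + 1$ consecutive values, the smallest only at $p$ and the largest only at $p + g$. The box avoids level $K + 1$ only when $p$ has level 0. Therefore $P_g$ occurs at $p$ if and only if $p$ has level 0 and both $p$ and $p + g$ are in $Z$.

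We need two properties of $Z$. The first is that every $P_g$ has $\Omega(n^{1 - 2\epsilon}/K)$ occurrences. Since $K = o(n^{1/d})$, there are $\Theta(n/K)$ cells $p$ of level 0 with $p + g$ in the cube. The pairs $\{p, p + g\}$ are disjoint, so each lies in $Z$ independently with probability $n^{-2\epsilon}$. By our choice of $K$,
\begin{equation} \label{eq:many}
n^{1 - 2\epsilon}/K \geq K^{\gamma d} n^\epsilon\,,
\end{equation}
so Chernoff bounds give the property for all $g$ with probability $1 - o(1)$.

The second property is that every set $X$ of $r$ vectors has fewer than $r^3$ translates contained in $Z$. A translate of $X$ meets at most $r^2$ translates, including itself, so from $r^3$ translates we could greedily choose $r$ disjoint ones. Such a configuration is determined by the $r$ cells of the first translate and the lexicographically least cell of each of the others. Thus, the probability that $Z$ contains one is at most $n^{2r} n^{-\epsilon r^2} \leq n^{-r}$. We fix a set $Z$ with both properties.

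Consider the query $P_g$. By the first property and~\eqref{eq:many}, it costs $o(\log n) \cdot \occ$. Its explored walks form a tree, in which we mark one walk for each occurrence. We list the marked walks in the order in which an Euler tour of the tree first visits them, and cut the list into $\lfloor \occ / r \rfloor$ groups of $r$ consecutive walks, discarding any remainder. The groups span disjoint parts of the tour. Hence, for some $\ell = o(\log n)$ independent of $g$, at least half of them span at most $\ell$ steps. We call these groups short. Over all the queries $P_g$, there are $\Omega(K^{d-2} n^{1 - 2\epsilon})$ short groups.

The $r$ walks in a short group extend their longest common prefix by at most $\ell$ edges each. We define the group's type to be the node of the machine at which that prefix ends, together with the $r$ extensions. There are at most $S(n) \, 2^{r(\ell + 1)} = S(n) \, n^{o(1)}$ types.

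A type determines the set $X$ of the sums of the labels along its $r$ extensions. If a group for the query $P_g$ has this type and its common prefix has value $t$, then its occurrences are $X + t$. Thus $|X| = r$, and both $X + t$ and $X + t + g$ are contained in $Z$. By the second property there are fewer than $r^6$ possibilities for the pair $(t, t + g)$. This pair determines both the query and the group, so each type is shared by fewer than $r^6$ short groups. It follows that
\[S(n) \geq K^{d-2} \, n^{1 - 2\epsilon - o(1)}\,,\]
and $\epsilon$ can be arbitrarily small.

\begin{theorem} \label{thm:lower}
For any constants $d \geq 3$ and $\gamma \geq 1$, a pointer machine with offsets that answers queries at cost $m^\gamma n^{o(1)} + o(\log n) \cdot \occ$ must have size $n^{1 + (d-2)/(\gamma d + 1) - o(1)}$ in the worst case, even if the text is a binary cube and the patterns contain only 0s.
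\end{theorem}

Taking $\gamma = 1$ in Theorems~\ref{thm:upper} and~\ref{thm:lower} answers our question for this model.

\begin{corollary} \label{cor:tight}
For every $d \geq 3$, the worst-case size necessary and sufficient to report the occurrences of box-shaped patterns at cost $\Ot{m} + \Oh{\occ}$ on a pointer machine with offsets is $n^{2 - 3/(d+1) \pm o(1)}$.
\end{corollary}

\section{Using an Index to Intersect Sets} \label{sec:sets}

Goldstein, Kopelowitz, Lewenstein and Porat's Strong SetIntersection Conjecture~\cite{GKLP17} concerns data structures that store sets of total size $I$ and list the intersection of any two of them in $\Oh{t}$ time plus constant time per element listed. It states that they need $I^2/t$ words, up to polylogarithmic factors. Suppose that, for some constant $\epsilon$ with $0 < \epsilon < 1$, there is a word-RAM index of $\Oh{n^{3/2 - 1/d - \epsilon}}$ words with query time $\Ot{m} + \Oh{\occ}$. We will use it to contradict this conjecture.

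Let $K = \lceil (d! \, I)^{1/(2d-1)} \rceil$ and call a set large if it has more than $K^d$ elements. We store every set in a perfect hash table, so a query involving a set that is not large takes $\Oh{K^d}$ time. The number of large sets is $M \leq K^{d-1}/d!$, so we can assign them distinct vectors $u_1, \ldots, u_M$ of $d$ non-negative integers with sum $K$.

Call an element rare if it is in at most $K^{d - 1 - \epsilon}$ large sets. For each pair of large sets we list the rare elements they share, which takes $\Oh{M^2 + I K^{d-1-\epsilon}} = \Oh{K^{3d - 2 - \epsilon}}$ words. There are $\Oh{K^{d + \epsilon}}$ other elements, and for each of them we make a block with cells $\{-K, \ldots, K\}^d$. If the element is in the $i$th large set, then we write $i$ in the cell $-u_i$ and $M + i$ in the cell $u_i$. All other cells are 0. We pack the blocks into a cubic text, padded with 0s, with $n = \Oh{K^{2d + \epsilon}}$ cells. Its index also takes $\Oh{K^{3d - 2 - \epsilon}}$ words.

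To intersect the $i$th and $j$th large sets, we output their list and search for the pattern shaped like the box from $-u_i$ to $u_j$, with $i$ in its lowest corner, $M + j$ in its highest corner and 0s elsewhere. The symbol $i$ forces an occurrence to start at the cell $-u_i$ of some block. Apart from the two corners, the box's cells then have coordinate sums strictly between $-K$ and $K$, so they are 0. The occurrences therefore correspond exactly to the remaining elements of the intersection. Since $m = \Oh{K^d}$, we have achieved $t = \Ot{K^d}$ with $\Oh{K^{3d - 2 - \epsilon}}$ words, whereas $I^2/K^d = \Theta(K^{3d-2})$.

\begin{theorem} \label{thm:ram}
If the Strong SetIntersection Conjecture holds then, for any constants $d \geq 3$ and $\epsilon > 0$, no word-RAM index of $\Oh{n^{3/2 - 1/d - \epsilon}}$ words reports the occurrences of box-shaped patterns in $\Ot{m} + \Oh{\occ}$ time.
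\end{theorem}

\section{Counting without Storing Positions} \label{sec:count}

Our lower bounds rely on each occurrence being reported quickly. If we want only their number, then we can store the outline of an index and recompute the few positions we need. Gagie et al.\ recover the positions for a suffix heap from a compressed suffix array. We cannot afford one of those for each cross-section, so we use function inversion, which Corrigan-Gibbs and Kogan~\cite{CK19} applied to substring search and Aronov, Cardinal, Dallant and Iacono~\cite{ACDI24} applied to range searching. We need only the easy case of Hellman's method~\cite{Hel80,FN99}, and include a proof with our parameters. All our structures share one table of $\Ot{n}$ random bits; we use only union bounds across structures, so the sharing is harmless.

Suppose $f : [D] \rightarrow [2D]$ can be evaluated in $\Ot{1}$ time and each value has at most $C = \Ot{1}$ preimages, and let $x \geq 1$ be an integer with $x D = \Ot{n}$. We claim that $\Ot{1 + D/x}$ words suffice to list the preimages of any value in $\Ot{x^2}$ time. By padding, we can assume $D$ is a power of 2. If $D < 24 C x^2$ then we try every argument. Otherwise, a trial uses a random function $\rho : [2D] \rightarrow [D]$ from the shared table and $M = \lfloor D / (12 C x^2) \rfloor$ chains. A chain is a sequence $u_0, \ldots, u_x$ with $u_0$ random and $u_{i+1} = \rho(f(u_i))$, of which we store only $u_0$ and $u_x$. Given a value $y$, we start at $\rho(y)$ and apply $\rho \circ f$ up to $x - 1$ times, stopping at the first stored end of a chain. We then retrace one chain with that end and output any preimages of $y$ on it.

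A preimage $v$ of $y$ is found if, for some chain and some $i < x$, we have $u_i = v$, the chain's points have distinct images under $f$, and no other chain has a point with one of those images. These $M x$ events are disjoint. Each sequence with distinct images has probability $D^{-(x+1)}$ of being a given chain, and at least $(D - Cx)^x \geq D^x/2$ of them have $u_i = v$. Now reveal the other chains point by point. Until they meet one of the forbidden images, each of their points is either uniformly random or a repetition of one of their earlier points. They thus meet one with probability at most $M C (x+1)^2 / D \leq 1/3$. So a trial finds $v$ with probability at least $M x / (3D) = \Omega(1/(Cx))$, and with high probability $\Oh{C x \log n}$ independent trials find every preimage of every value. This proves the claim.

Next, suppose we have $D$ numbered items, each with an $\Oh{\log n}$-bit integer weight and a constant number of keys from ordered sets. A range sum is the total weight of the items whose keys lie in given intervals. We call the items implicit if, given their numbers, in $\Ot{1}$ time we can compute their weights and compare their keys with each other and with the query intervals. We pad $D$ to a multiple of $x$ with items of weight 0 and build a coarse range tree, as follows. If there are no keys, we store the total weight. Otherwise, we sort the items by the first key, breaking ties by number, and cut them into slabs of $x$ items. We store the first item of each slab, build a balanced binary tree over the slabs, and recurse with the other keys on the items below each node. Each item is in $\Ot{1}$ slabs overall, which we can find by binary searches, so the structure takes $\Ot{1 + D/x}$ words.

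To compute a range sum, we use binary search to find a range of slabs lying inside the first interval and at most two other slabs that may meet it. We examine the items of those two slabs, cover the range with $\Oh{\log n}$ nodes and recurse on them. Altogether we examine $\Ot{1}$ slabs, so it remains only to list a slab's items. We give each item a random colour from $[x]$, using a separate part of the shared table. Let $f$ map the pair $(i, j)$ to the $j$th slab containing item $i$ together with that item's colour, or to a value of its own if there is no such slab. The range of $f$ is at most twice as large as its domain and, with high probability, each value has $\Oh{\log n}$ preimages. We list a slab by inverting $f$ once for each colour.

\begin{lemma} \label{lem:sums}
If $x (D + x) = \Oh{n}$ then, apart from the shared table, $\Ot{1 + D/x}$ words suffice to compute range sums over $D$ implicit items in $\Ot{x^3}$ time.
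\end{lemma}

Now let $d = 3$. For each cross-section $c = (h_1, h_2)$, we will reduce counting to $\Oh{1}$ range sums over $\Oh{n/\mu}$ implicit items. We cannot afford a query for every offset, so we sample by content. Kempa and Kociumaka~\cite{KK19} showed that, for any string $S$ and positive integer $\tau \leq |S|/2$, there is a set of $\Oh{|S|/\tau}$ synchronizing positions such that
\begin{itemize}
\item whether $i$ is synchronizing depends only on $S[i..i + 2\tau)$;
\item for $i \leq |S| - 3\tau + 1$, the interval $[i..i + \tau)$ contains no synchronizing position if and only if $S[i..i + 3\tau - 1)$ has a period at most $\tau/3$.
\end{itemize}

For the constant number of cross-sections with $\mu < 4$ we store suffix trees of the strips. For any other $c$, let $c'$ be $c$ with both sides rounded down to powers of 2, and let $\tau$ be a quarter of the longer side of $c'$. Then $\tau = \Theta(\mu)$ and $3\tau \leq w$. Each $c$-strip is the union of the four $c'$-strips at its corners, which we call its tracks. In the same way, $P$ has tracks $P_1, \ldots, P_4$.

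We compute a synchronizing set for the concatenation of the $c'$-strips. A window is a substring of length $2\tau$ within one $c'$-strip. We store a list of the windows starting at synchronizing positions, a dictionary mapping each window's signature to one window with that signature, and a record for each window. The record says whether the window is synchronizing and whether its smallest period $\pi$ is at most $\tau/3$. If the latter holds, then the record also contains
\begin{itemize}
\item $\pi$ and a name for the window's root, i.e., the least rotation of its first $\pi$ characters;
\item its phase, i.e., the index modulo $\pi$ at which it starts in the infinite repetition of its root;
\item the maximal interval of the strip that contains the window and has period $\pi$.
\end{itemize}
There are only $\Oh{\log^2 n}$ choices of $c'$, so all this takes $\Ot{n}$ words.

First suppose that some $P_i[a..a + 2\tau)$ equals a synchronizing window, which we can check with $\Oh{w}$ lookups. Then every occurrence of $P$ has a synchronizing window at offset $a$ in its $i$th track. For each $c$ and $i$, we take the listed windows as items. An item identifies a position $q$ in the $c$-strip whose $i$th track contains it, and has weight 1 and keys $L_q$ and $R_q$, as in Section~\ref{sec:index}. (If that strip would leave the text, then the item has weight 0 and dummy keys.) We want the items for which $L_q$ starts with the reverse of $P[0..a)$ and $R_q$ starts with $P[a..w)$, and their number is one range sum.

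Otherwise, since $P$ occurs, every substring of length $3\tau - 1$ of every $P_i$ has a period at most $\tau/3$. By the periodicity lemma, each $P_i$ then has a smallest period $\pi_i \leq \tau/3$, which is also the smallest period of all its windows. Notice that the four periods may differ, so $P$ itself need not be periodic.

Call a position in a $c$-strip regular if the four windows starting there all have periods at most $\tau/3$. Let $\Lambda$ be the least common multiple of their smallest periods and let $\phi$ be the vector of their phases. Repeatedly adding $(1,1,1,1)$ to $\phi$, modulo the respective periods, gives an orbit of size $\Lambda$. We write $\phi = \psi + z \cdot (1,1,1,1)$, where $\psi$ is the lexicographically least vector in this orbit and $0 \leq z < \Lambda$. We can compute $\psi$ and $z$ in $\Oh{\log n}$ time by minimizing one coordinate after another with the extended Euclidean algorithm, since the shifts still allowed at each stage form one residue class. The position's class consists of the four roots and $\psi$. Through the dictionary, we can compute in the same way the class and the number $z_P$ for the first position of $P$.

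Our items are now the $\tau$-samples of the $c$-strips, with weight 0 and dummy keys for those that are not regular. Consider a regular sample, and renumber its strip so that the sample has its own number $z$ as its index. Let $[t..t')$ be the intersection of the four maximal periodic intervals in its records. A position $p$ with $z - \tau < p \leq z$ is an occurrence if and only if the sample and $P$ have the same class,
\[p \equiv z_P \pmod{\Lambda} \qquad \mbox{and} \qquad t \leq p \leq t' - w\,.\]
To see why, notice that an occurrence at $p$ covers the sample's four windows. The first two conditions say that the periodic extensions of those windows agree with the tracks of $P$ placed at $p$, and the third says that the text follows those extensions throughout $[p..p + w)$. Each occurrence arises in this way from exactly one sample, and that sample is regular.

Let $\alpha = \max(t, z - \tau + 1)$ and $\beta = \min(z, t' - w)$. A sample in the class of $P$ contributes nothing if $t' - \alpha < w$, and otherwise contributes
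\[\lfloor (\beta - z_P)/\Lambda \rfloor - \lfloor (\alpha - 1 - z_P)/\Lambda \rfloor\,.\]
Once we split the samples according to whether $t' - z \geq w$, each of these two terms has the form
\[\lfloor (u - v)/\Lambda \rfloor = \lfloor u/\Lambda \rfloor - \lfloor v/\Lambda \rfloor - [\,u \bmod \Lambda < v \bmod \Lambda\,]\,,\]
where the bracket is 1 if its condition holds and 0 otherwise. Here $u \in \{z, t', \alpha - 1\}$ depends only on the sample, $v \in \{z_P, z_P + w\}$ depends only on the pattern, and $\Lambda$ is determined by the class. The total is therefore a linear combination of $\Oh{1}$ range sums. Their keys are the class, $t' - \alpha$, $t' - z$ and the three residues $u \bmod \Lambda$, and their weights are 1 or one of the three quotients $\lfloor u/\Lambda \rfloor$. We can compute all of these from the records in $\Ot{1}$ time.

In both cases we add each item's number as one more key. With $\Oh{\log n}$ further range sums we can then find, by binary search, an item with a positive contribution, and from it the occurrence that we must check according to Section~\ref{sec:strips}. Finally, we apply Lemma~\ref{lem:sums} with $D = \Oh{n/\mu}$ and $x = \min(h_1, h_2)$. Each cross-section takes $\Ot{1 + n/(h_1 h_2)}$ words, which sums to $\Ot{n}$. Each range sum takes $\Ot{m}$ time, because $x^3 \leq h_1 h_2 w = m$.

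\begin{theorem} \label{thm:count}
A three-dimensional text with $n$ cells has an index of $\Ot{n}$ words that, in $\Ot{m}$ time, counts the occurrences of any box-shaped pattern with $m$ cells and returns one of them if there are any.
\end{theorem}

\end{document}
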